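\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\begin{trivlist}\item[]{\it Proof.}}
{\hfill$\square$\end{trivlist}}
\def\Hom{{\mathrm{Hom}}}
\def\End{{\mathrm{End}}}
\def\Ad{{\mathrm{Ad}}}
\def\SO{{\mathrm{SO}}}
\def\SU{{\mathrm{SU}}}
\def\Spin{{\mathrm{Spin}}}
\def\mc{{\mathbb{C}}}
\def\mf{{\mathbb{F}}}
\def\mz{{\mathbb{Z}}}
\def\qz{{\mathbb{Q}}/{\mathbb{Z}}}

\begin{document}
\title{Conjugacy on subgroups with few generators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two homomorphisms into a compact Lie group may be conjugate element by element
without being conjugate. We determine, up to an additive constant, how many
elements have to be compared simultaneously in the worst case. For connected
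groups of large semisimple rank $r$, conjugacy on all subgroups with at most
$2\sqrt r$ generators implies conjugacy, and this fails for $2\sqrt r-4$.
For simple groups $O(\log r)$ generators are enough. The same numbers govern
how many variables of a Lafforgue pseudocharacter are needed to identify a
complex representation. For finite groups the worst case is
$\sqrt{2\log_2|G|}+O(1)$. In particular, the least order of a finite group with
an outer automorphism that is inner on every $k$--element subset is
$2^{k^2/2+O(k)}$.
\end{abstract}


\section{Introduction}\label{sec:intro}

Let $G$ be a compact Lie group (possibly finite), $\Gamma$ an arbitrary group,
and $\rho,\rho':\Gamma\to G$ homomorphisms. We say that $\rho$ and $\rho'$ are
{\it conjugate on} a subset of $\Gamma$ if there is a $g\in G$ with
$g\rho(\gamma)g^{-1}=\rho'(\gamma)$ for all $\gamma$ in this subset. They are
{\it conjugate} if they are conjugate on $\Gamma$. The minimal number of
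generators of a finite group $H$ is written $d(H)$.

\begin{definition}\label{def:kconj}
The homomorphisms $\rho$ and $\rho'$ are $k$--conjugate if they are conjugate on
every subgroup of $\Gamma$ generated by at most $k$ elements.
\end{definition}

As $G$ is compact, neither conjugacy nor $k$--conjugacy is affected if we replace
$\Gamma$ by the closure of its image in $G\times G$, and $\rho,\rho'$ by the two
projections. So until Section~\ref{sec:pseudo} we take $\Gamma$ to be a compact
Lie group, and all homomorphisms to be continuous.

\begin{definition}\label{def:alpha}
Let $\alpha(G)$ be the least positive integer $k$ such that any two
$k$--conjugate homomorphisms into $G$ are conjugate.
\end{definition}

Deciding whether $\alpha(G)=1$ is the acceptability problem of Larsen \cite{la}.
It was solved for connected groups by Larsen and Yu \cite{y}, and most groups turn
out to be unacceptable. For this reason the pseudocharacters of V.~Lafforgue
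\cite{lf} use $k$--tuples for all $k$ at once. Our subject is the question that
remains between these two theories: how large does $k$ really have to be?

In Section~\ref{sec:linear} we obtain $\alpha(G)\leq 2\log_2n+2$ for a group of
$n\times n$ unitary matrices. Section~\ref{sec:abelian} contains a local-global
principle for homomorphisms of finite abelian groups. It leads in
Section~\ref{sec:connected} to the main result: for all large $r$,
\[\lfloor 2\sqrt r\rfloor-3\ \leq\ \max_G\alpha(G)\ <\ 2\sqrt r,\]
where $G$ ranges over the connected groups of semisimple rank $r$. Among simple
groups the maximum has order $\log r$. In Section~\ref{sec:finite} we prove
$\alpha(G)<\sqrt{2\log_2|G|}+2$ for finite groups, which is again optimal up to an
additive constant; only this section depends on the classification of finite simple
groups. In Section~\ref{sec:pseudo} the results are transferred to
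pseudocharacters of complex reductive groups.


\section{Linear groups}\label{sec:linear}

\begin{lemma}\label{lemma:halving}
Let $\Delta$ be a closed normal subgroup of $\Gamma$, and $E$ a unitary
$\Gamma$--module with $\dim E<2^k$. Given $\gamma_1,\ldots,\gamma_k\in\Gamma$,
there are $\delta_1,\ldots,\delta_k\in\Delta$ such that every vector fixed by
$\gamma_1\delta_1,\ldots,\gamma_k\delta_k$ is fixed by $\Delta$.
\end{lemma}

\begin{proof}
The orthogonal complement $F$ of $E^{\Delta}$ is a submodule. Let $U$ be any
subspace of $F$, and $P$ the orthogonal projection onto $U$. For $\gamma\in\Gamma$
set $U^{\gamma}=\{u\in U\mid \gamma u=u\}$. Using an orthonormal basis of $U$ that
contains a basis of $U^{\gamma}$, we see that
\[\mathrm{Re}\,\mathrm{tr}(P\gamma)\geq \dim U^{\gamma}-(\dim U-\dim U^{\gamma}).\]
The Haar average of $\delta\in\Delta$ is the zero operator on $F$, so the average
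of $\mathrm{tr}(P\gamma\delta)$ is zero. Thus
$\dim U^{\gamma\delta}\leq\frac12\dim U$ for some $\delta\in\Delta$.

Start with $U=F$ and apply this to $\gamma_1,\ldots,\gamma_k$ in turn. The resulting
elements $\gamma_i\delta_i$ have no common non-zero fixed vector in $F$, hence
their common fixed vectors lie in $E^{\Delta}$.
\end{proof}

\begin{theorem}\label{thm:linear}
If $G$ is a closed subgroup of $\mathrm{U}(n)$, then
$\alpha(G)\leq\lfloor 2\log_2n\rfloor+2$.
\end{theorem}

\begin{proof}
Put $l=\lfloor 2\log_2n\rfloor+1$, and let $\rho,\rho'$ be $(l+1)$--conjugate.
Apply Lemma~\ref{lemma:halving} with $\Delta=\Gamma$ to $E=\End(\mc^n)$, on which
$\Gamma$ acts by conjugation via $\rho$. We get $\gamma_1,\ldots,\gamma_l$ such
that a matrix commuting with all $\rho(\gamma_i)$ commutes with $\rho(\Gamma)$.
For $\gamma\in\Gamma$ let $g_{\gamma}\in G$ conjugate $\rho$ to $\rho'$ on
$\{\gamma_1,\ldots,\gamma_l,\gamma\}$, and let $g$ be the element obtained for
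$\gamma=1$. Then $g^{-1}g_{\gamma}$ commutes with the $\rho(\gamma_i)$, hence with
$\rho(\gamma)$. So $g\rho(\gamma)g^{-1}=\rho'(\gamma)$ for all $\gamma$.
\end{proof}

A logarithmic number of generators is needed already for the special orthogonal
groups.

{\bf Example.} Put $t=\lfloor\log_2(n+1)\rfloor$ and $\Gamma=(\mz/4\mz)^t$. For
each non-zero $c\in\{0,1\}^t$ let $x\in\Gamma$ rotate a plane by the angle
$\frac{\pi}{2}\,c\cdot x$. The sum of these planes, with repetitions if necessary,
gives $\rho:\Gamma\to\SO(2n)$. Let $\rho'$ be its conjugate by a reflection. Then
$\rho$ and $\rho'$ are conjugate in $\SO(2n)$ on a subgroup $H$ if and only if
$\rho(H)$ commutes with an orthogonal matrix of determinant $-1$.

This fails for $H=\Gamma$, where the centralizer is a product of unitary groups.
If $H$ has $t-1$ generators, then $c\cdot x$ is even on $H$ for some non-zero $c$.
So $H$ acts by scalars on one of the planes, and commutes with a reflection of that
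plane. Therefore $\alpha(\SO(2n))\geq\lfloor\log_2(n+1)\rfloor$.


\section{Homomorphisms of abelian groups}\label{sec:abelian}

Throughout this section groups are finite abelian and written additively. We use
the following theorem of Quinlan \cite{q} and de Seguins Pazzis \cite{sp}: over any
field, a linear space of $s\times s$ matrices having no non-zero eigenvalue in that
field has dimension at most $\binom s2$. Equivalently, {\it an affine space of
invertible $s\times s$ matrices has dimension at most $\binom s2$}. We need a
version that allows a few singular directions.

\begin{lemma}\label{lemma:affine}
Let $\mathcal{A}$ be a non-empty affine subspace of codimension $c$ in
$M_t(\mf_p)$. Suppose that at most $N$ one-dimensional subspaces of $\mf_p^t$ are
annihilated by some member of $\mathcal{A}$, where $N\geq1$, and put
$L=1+\log_2N$. Then $t(t+1)\leq 2c+3L^2$.
\end{lemma}

\begin{proof}
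Choose a member of $\mathcal{A}$ whose kernel has the largest dimension $j$, and let
$U$ be its image. The kernel contains at least $2^j-1$ lines, so $j\leq L$.

The members of $\mathcal{A}$ with image in $U$ form a non-empty affine subspace
$\mathcal{A}_0$ of codimension at most $c$ in $\Hom(\mf_p^t,U)$. By the choice of
$j$, the kernel of each of them has dimension exactly $j$. It is spanned by $j$ of
our lines, so at most $N^j$ kernels occur. The members of $\mathcal{A}_0$ with a
given kernel $W$ are those that annihilate $W$, and they form an affine space of
isomorphisms $\mf_p^t/W\to U$. There are at most $p^{\binom{t-j}2}$ of these by the
theorem just quoted. Counting the elements of $\mathcal{A}_0$ we obtain
\[t(t-j)-c\leq\binom{t-j}2+j\log_pN.\]
Since $t(t-j)-\binom{t-j}2=\binom{t+1}2-\binom{j+1}2$, this yields
\[\binom{t+1}2\leq c+\frac{L(L+1)}2+L(L-1)\leq c+\frac32L^2.\]
\end{proof}

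\begin{proposition}\label{prop:abelian}
Let $X$ be a subgroup of $\Hom(A,Z)$, and $\chi\in\Hom(A,Z)$ an element outside $X$.
Let $\mathcal{F}$ be a family of at most $N$ proper subgroups of $A$, where $N\geq1$,
and put $L=1+\log_2N$. Then there is a subgroup $B$ of $A$ such that
\begin{itemize}
\item[(i)] no element of $X$ agrees with $\chi$ on $B$;
\item[(ii)] no member of $\mathcal{F}$ contains $B$;
\item[(iii)] $t=d(B)$ satisfies $t(t+1)\leq 2d(X)+2+3L^2$.
\end{itemize}
\end{proposition}

\begin{proof}
The group $A$ itself satisfies (i) and (ii). Let $B$ be a minimal subgroup with
these two properties; it is non-zero by (i). Take generators $b_1,\ldots,b_t$ of
$B$, where $t=d(B)$, and a prime $p$ with $B/pB\cong\mf_p^t$.

Let $Y\leq\Hom(B,Z)$ be generated by the restrictions of $\chi$ and of the elements
of $X$, and put $\widehat Y=\Hom(Y,\qz)$. By (i) there is a $\lambda\in\widehat Y$
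that vanishes on the restrictions of the elements of $X$, but not on $\chi|_B$.
Evaluation at $b_1,\ldots,b_t$ embeds $Y$ into $Z^t$, and $\lambda$ extends to
$Z^t$. So
\[\lambda(y)=\sum_{i=1}^t\varphi_i(y(b_i))\qquad(y\in Y)\]
with suitable $\varphi_i\in\Hom(Z,\qz)$. Define an additive map
$\pi:M_t(\mz)\to\widehat Y$ by
\[\pi(M)(y)=\sum_{i=1}^t\varphi_i\Big(y\Big(\sum_{j=1}^tM_{ij}b_j\Big)\Big).\]
It sends the identity matrix to $\lambda$. Let $\mathcal{A}$ be the reduction of
$\pi^{-1}(\lambda)$ modulo $p$. This is a non-empty affine subspace of
$M_t(\mf_p)$. Its codimension is the dimension of
$\mathrm{im}(\pi)/p\,\mathrm{im}(\pi)$, which is at most
$d(\widehat Y)=d(Y)\leq d(X)+1$.

Suppose that $\pi(M)=\lambda$ and $Mv=0$ for a non-zero $v\in\mf_p^t$. Let $B_v$ be
the kernel of the homomorphism $B\to\mf_p$, $b_j\mapsto v_j$. All the elements
$\sum_jM_{ij}b_j$ lie in $B_v$, so $\lambda(y)$ depends only on the restriction of
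$y$ to $B_v$. Hence $B_v$ satisfies (i). By the minimality of $B$ it violates (ii),
so $B_v\subseteq F$ for some $F\in\mathcal{F}$. As $B_v$ has prime index in $B$ and
$B\not\subseteq F$, we have $B_v=B\cap F$. The line $\mf_pv$ is determined by
$B_v$, so there are at most $N$ such lines. Now (iii) follows from
Lemma~\ref{lemma:affine}.
\end{proof}

The extremal situation is the following one (cf.\ \cite{sz}, \cite{q}). It will be
used in the next two sections.

{\bf Example.} Take $A=Z=\mf_2^t$, so that $\Hom(A,Z)=M_t(\mf_2)$, with matrix units
$E_{ij}$. Let $T$ be the space of upper triangular matrices of trace zero. Then
\begin{equation}\label{eq:triangular}
\mbox{on any $t-1$ vectors of $A$, some element of $T$ agrees with $E_{11}$.}
\end{equation}
Indeed, the vectors are annihilated by a non-zero row vector $\psi$. Let $j$ be the
position of its first non-zero entry, and let $R$ be the matrix whose $j$th row is
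$\psi$ and whose other rows vanish. Then $R$ is upper triangular of trace $1$, and
$E_{11}+R$ is the required element.


\section{Connected groups}\label{sec:connected}

Throughout this section $G$ is connected and non-abelian. Write $r$ for the rank,
$D$ for the dimension, and $Z$ for the finite center of the commutator subgroup
$G'$. The list of simple Lie algebras shows that $D\leq4r^2$. The adjoint action on
the Lie algebra of $G'$ gives $\Ad:G\to\mathrm{U}(D)$, whose kernel is the center
of $G$.

Given $\rho:\Gamma\to G$, let $S(\rho)$ be the group of those $s\in G$ for which
$\Ad(s)$ commutes with $\Ad\,\rho(\Gamma)$. For $s\in S(\rho)$ the formula
\[\chi_s(\gamma)=s\rho(\gamma)s^{-1}\rho(\gamma)^{-1}\]
defines an element of the finite abelian group $\Hom(\Gamma,Z)$. The map
$s\mapsto\chi_s$ is a continuous homomorphism, and we denote its image by
$X(\rho)$. For $\chi\in\Hom(\Gamma,Z)$, the homomorphism $\chi\rho$ is conjugate
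to $\rho$ if and only if $\chi\in X(\rho)$.

\begin{lemma}\label{lemma:2r}
We have $d(X(\rho))\leq2r$.
\end{lemma}

\begin{proof}
Let $G_1\times\cdots\times G_q$ be the simply connected cover of $G'$, with simple
factors $G_i$. Take the preimage of $\Ad\,\rho(\Gamma)$ in it, and let $\rho_i$ be
its projection to $G_i$. The group $S(\rho)$ is generated by the center of $G$ and
the images of the $S(\rho_i)$. An element of $G_i$ centralizing the image of
$\rho_i$ maps to an element centralizing $\rho(\Gamma)$. So $X(\rho)$ is a quotient
of $\prod_iX(\rho_i)$, and we may assume that $G$ is simple and simply connected.

Let $V$ be an irreducible complex $G$--module with central character $\omega$. Put
$Y=\{\omega\circ\chi_s\mid s\in S(\rho)\}$ and $e=\dim\End_{\Gamma}(V)$. The group
$\Gamma$ acts by conjugation on the subspace $s\cdot\End_{\Gamma}(V)$ of $\End(V)$
through the character $(\omega\circ\chi_s)^{-1}$. Therefore
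\begin{equation}\label{eq:weights}
|Y|\cdot e\leq(\dim V)^2.
\end{equation}

{\it Case I. $G$ is not one of the groups $\Spin(2r)$, $r\geq4$.}

In types $G_2$, $F_4$, $E_8$ the center is trivial, and so is $X(\rho)$. The groups
$\SU(r+1)$, $\mathrm{Sp}(r)$, $\Spin(2r+1)$, $E_6$, $E_7$ have faithful irreducible
modules of dimension $r+1$, $2r$, $2^r$, $27$, $56$, respectively. Each of these
numbers is at most $2^r$. So $|X(\rho)|\leq2^{2r}$ by (\ref{eq:weights}).

{\it Case II. $G=\Spin(2r)$, $r\geq4$.}

Take $V=\mc^{2r}$, and write $|Y|=2^y$. Let $X_1$ be the kernel of $X(\rho)\to Y$;
then $d(X(\rho))\leq y+d(X_1)$. Moreover, $X_1$ is a quotient of the component group
$P$ of the centralizer of $\Gamma$ in $\SO(2r)$. The centralizer in $\mathrm{O}(2r)$
is a product of orthogonal, unitary and symplectic groups, one for each isotypic
component of the real $\Gamma$--module $\mathbb{R}^{2r}$. So $P\leq\mf_2^u$, where
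$u\leq\min\{2r,e\}$ is the number of orthogonal factors. This settles the case
$y=0$.

If $y>r$, then (\ref{eq:weights}) gives $e\leq4r^2/2^{r+1}\leq2$ and
$y\leq2\log_2(2r)\leq2r-2$. Hence $y+u\leq2r$.

Finally, let $1\leq y\leq r$, and take $s\in S(\rho)$ with
$\eta=\omega\circ\chi_s\neq1$. It maps the isotypic component of type $W$ to that of
type $W\otimes\eta$, and acts on $\mf_2^u$ by the corresponding permutation of the
coordinates. No one-dimensional $W$ is isomorphic to $W\otimes\eta$. So each cycle
of this permutation accounts for at least two dimensions of $\mathbb{R}^{2r}$, and
there are at most $r$ cycles. Since $X(\rho)$ is abelian, $X_1$ is a quotient of
$P/(s-1)P$. The dimension of this space equals that of the fixed space of $s$ in
$P$, which is at most $r$. Thus $d(X(\rho))\leq y+r\leq2r$.
\end{proof}

Put $l=\lfloor2\log_2D\rfloor+1$. We consider $E=\End(\mc^D)$ as a $\Gamma$--module,
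the action being conjugation via $\Ad\,\rho$. Note that $\dim E<2^l$.

\begin{lemma}\label{lemma:twist}
Let $k>l$, and let $\rho,\rho'$ be $k$--conjugate but not conjugate. Then there is a
$\chi\in\Hom(\Gamma,Z)$ outside $X(\rho)$ with the following property: whenever
$\gamma_1,\ldots,\gamma_k$ have the same common fixed vectors in $E$ as $\Gamma$,
some element of $X(\rho)$ agrees with $\chi$ on $\gamma_1,\ldots,\gamma_k$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:linear} for the group $\Ad(G)$, we may replace $\rho'$ by a
conjugate so that $\Ad\,\rho'=\Ad\,\rho$. Then $\rho'=\chi\rho$ for a homomorphism
$\chi$ into the center of $G$. Each $\chi(\gamma)$ is a commutator, because
$\rho'(\gamma)$ is conjugate to $\rho(\gamma)$. So $\chi\in\Hom(\Gamma,Z)$, and
$\chi\notin X(\rho)$ by assumption.

Let $g$ conjugate $\rho$ to $\chi\rho$ on $\gamma_1,\ldots,\gamma_k$. Then
$\Ad(g)\in E$ is fixed by the $\gamma_i$, hence by $\Gamma$. This means that
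$g\in S(\rho)$, and $\chi_g(\gamma_i)=\chi(\gamma_i)$ for all $i$.
\end{proof}

In the next two proofs $\Delta$ stands for the intersection of the kernels of all
homomorphisms $\Gamma\to Z$. The quotient $A=\Gamma/\Delta$ is a finite abelian
group, and $\Hom(\Gamma,Z)=\Hom(A,Z)$.

\begin{theorem}\label{thm:connected}
The number $\alpha=\alpha(G)$ satisfies
\[\alpha(\alpha+1)\leq4r+2+3(5+4\log_2r)^2.\]
In particular, $\alpha(G)<2\sqrt r$ for all sufficiently large $r$.
\end{theorem}

\begin{proof}
Put $N=16r^4$ and $L=1+\log_2N=5+4\log_2r$, so $\dim E\leq N$ and $l\leq L$. Let $k$
be the largest integer with $k(k+1)\leq4r+2+3L^2$. Since $L\geq5$, we have
$(L+1)(L+2)\leq3L^2$, and so $k>l$. Suppose that $\rho$ and $\rho'$ are
$k$--conjugate but not conjugate, and take $\chi$ from Lemma~\ref{lemma:twist}.

The $A$--module $E^{\Delta}$ is a sum of at most $N$ characters. Let $\mathcal{F}$
consist of the kernels of the non-trivial ones. Apply
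Proposition~\ref{prop:abelian} to $X(\rho)$, $\chi$ and $\mathcal{F}$. By
Lemma~\ref{lemma:2r}, the resulting subgroup $B$ has $d(B)\leq k$. Choose
$\gamma_1,\ldots,\gamma_k\in\Gamma$ whose images generate $B$. By
Lemma~\ref{lemma:halving} we can change them within their $\Delta$--cosets so that
their common fixed vectors lie in $E^{\Delta}$.

Such a vector is fixed by $B$. No member of $\mathcal{F}$ contains $B$, so the vector
is fixed by $\Gamma$. By Lemma~\ref{lemma:twist}, some element of $X(\rho)$ agrees
with $\chi$ on $B$. This contradicts Proposition~\ref{prop:abelian}~(i), and proves
$\alpha(G)\leq k$.

For the last assertion note that $\alpha\geq2\sqrt r$ would give
$\alpha(\alpha+1)\geq4r+2\sqrt r$.
\end{proof}

If the center has few generators, then a much better bound holds.

\begin{theorem}\label{thm:simple}
We have $\alpha(G)\leq l+\max\{1,d(Z)\}$. In particular,
$\alpha(G)\leq2\log_2(\dim G)+3$ if the Lie algebra of $G$ is simple.
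\end{theorem}

\begin{proof}
Put $z=\max\{1,d(Z)\}$, suppose that $\rho,\rho'$ are $(l+z)$--conjugate but not
conjugate, and take $\chi$ from Lemma~\ref{lemma:twist}. An embedding of $Z$ into
$(\qz)^z$ embeds $\Hom(A,Z)$ into $\Hom(A,\qz)^z$. Some character of the latter
group vanishes on $X(\rho)$ but not on $\chi$. By duality it has the form
$(y_1,\ldots,y_z)\mapsto\sum y_i(a_i)$ with $a_i\in A$. So no element of $X(\rho)$
agrees with $\chi$ on $a_1,\ldots,a_z$. Lift the $a_i$ to $\Gamma$, and add $l$
elements having the same common fixed vectors in $E$ as $\Gamma$, which exist by
Lemma~\ref{lemma:halving}. These $l+z$ elements contradict Lemma~\ref{lemma:twist}.
For a simple group $d(Z)\leq2$.
\end{proof}

By the example of $\SO(2n)$, the logarithmic order in Theorem~\ref{thm:simple} is
correct. We show next that Theorem~\ref{thm:connected} is sharp up to an additive
constant.

\begin{theorem}\label{thm:lower}
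For every $r$ there is a quotient $G$ of $\SU(2)^r$ by a central subgroup with
$\alpha(G)\geq\lfloor2\sqrt r\rfloor-3$.
\end{theorem}

\begin{proof}
Put $t=\lfloor2\sqrt r\rfloor-3$; we may assume $t\geq2$. Let $A=Z=\mf_2^t$, and let
$X\leq\Hom(A,Z)$ be spanned by the rank one matrices
\[E_{ij}\quad(j>i\mbox{ or }j=i-1),\qquad
E_{ii}+E_{i,i+1}+E_{i+1,i}+E_{i+1,i+1}\quad(1\leq i<t).\]
All of them have trace zero, so $\chi=E_{11}$ is not in $X$. On the other hand, $X$
contains the space $T$ from (\ref{eq:triangular}).

The listed $E_{ij}$ with a fixed $i$ have the same image, and there are at most
$t-i+1$ of them. Group them in pairs, with at most one left over for each $i$, and
leave each matrix of the second kind by itself. The number of groups is at most
\[\sum_{s=1}^t\lceil s/2\rceil+t-1\leq\frac{(t+1)^2}4+t-1<\frac{(t+3)^2}4\leq r.\]
So there are vectors $z_1,\ldots,z_r$ spanning $Z$, and linear forms
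$\beta_{\nu},\beta'_{\nu}$ on $A$ (zeros being allowed), such that the maps
$a\mapsto\beta_{\nu}(a)z_{\nu}$ and $a\mapsto\beta'_{\nu}(a)z_{\nu}$,
$\nu=1,\ldots,r$, span $X$.

Map the center $\{\pm1\}^r$ of $\SU(2)^r$ onto $Z$ by sending the $\nu$th generator
to $z_{\nu}$. Let $G$ be the quotient of $\SU(2)^r$ by the kernel, so the center of
$G$ is $Z$. Identify $\SU(2)$ with the unit quaternions, and consider the finite group
\[\Gamma=\{(a,q_1,\ldots,q_r)\in A\times\SU(2)^r\mid
q_{\nu}=\pm\,\mathbf{i}^{\beta_{\nu}(a)}\mathbf{j}^{\beta'_{\nu}(a)}
\mbox{ for all }\nu\}.\]
Let $\rho:\Gamma\to G$ be the obvious map. We view $\chi$ and the elements of $X$ as
homomorphisms $\Gamma\to Z$.

An element of $S(\rho)$ is represented by a tuple $(s_1,\ldots,s_r)$ in which
$s_{\nu}$ commutes with every $q_{\nu}$ up to sign. This sign is a character of
$\Gamma$ depending only on $\pm q_{\nu}$, so it is given by a linear combination of
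$\beta_{\nu}$ and $\beta'_{\nu}$. All combinations arise from
$s_{\nu}\in\{1,\mathbf{i},\mathbf{j},\mathbf{k}\}$. Hence $X(\rho)=X$, and $\chi\rho$
is not conjugate to $\rho$. By (\ref{eq:triangular}) the two homomorphisms are
$(t-1)$--conjugate.
\end{proof}


\section{Finite groups}\label{sec:finite}

In this section all groups are finite, and $\mu$ is the M\"obius function of the
subgroup lattice of $\Gamma$.

\begin{lemma}\label{lemma:moebius}
Suppose that $\rho,\rho':\Gamma\to G$ are conjugate on every proper subgroup of
$\Gamma$, but not on $\Gamma$. Then $|\mu(H,\Gamma)|\leq|G|$ for all $H\leq\Gamma$.
\end{lemma}

\begin{proof}
Let $f'(K)$ be the number of $g\in G$ conjugating $\rho$ to $\rho'$ on the subgroup
$K$, and $f(K)$ the number of those conjugating $\rho$ to itself on $K$. Then
$f(K)=f'(K)$ for $K\neq\Gamma$, whereas $f(\Gamma)\geq1$ and $f'(\Gamma)=0$. By
M\"obius inversion, $\sum_{K\geq H}\mu(H,K)f'(K)$ counts the $g$ for which
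$g\rho g^{-1}$ and $\rho'$ agree exactly on $H$. So this sum lies between $0$ and
$|G|$, and so does the corresponding sum for $f$. The two sums differ by
$\mu(H,\Gamma)f(\Gamma)$.
\end{proof}

Let $L$ be a group with a unique minimal normal subgroup $M$, where $M$ is either
non-abelian or has a complement in $L$. Write $L_m$ for the group of $m$--tuples over
$L$ whose entries are congruent modulo $M$. We quote the following results.
\begin{itemize}
\item[(a)] If $k\geq2$, $d(\Gamma)>k$, and all proper quotients of $\Gamma$ can be
generated by $k$ elements, then $\Gamma$ is isomorphic to some $L_m$ \cite{dl}.
\item[(b)] If $M$ is non-abelian, then $d(L)=\max\{2,d(L/M)\}$ \cite{lm}. For
$k\geq d(L)$, let $\phi$ be the number of generating $k$--tuples of $L$ lying over a
given generating $k$--tuple of $L/M$. Then $\phi\geq\frac12|M|^k$ \cite{del}.
Moreover, $d(L_m)\leq k$ if and only if $m\leq\phi/|C|$, where $C$ is the group of
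automorphisms of $L$ acting trivially on $L/M$ \cite{dl}.
\item[(c)] If $M$ is a finite faithful irreducible $H$--module, then
$|H^1(H,M)|<|M|$ \cite{ag}.
\end{itemize}

\begin{lemma}\label{lemma:crown}
If $d(\Gamma)>k\geq3$, then $|\mu(H,\Gamma)|\geq2^{\binom k2}$ for some
$H\leq\Gamma$.
\end{lemma}

\begin{proof}
The subgroup lattice of a quotient is an upper interval in that of $\Gamma$. So we
may assume that the hypothesis of (a) holds, and $\Gamma=L_m$. In particular,
$d(L/M)\leq k$.

{\it Case I. $M$ is abelian.}

Then $\Gamma=M^m\rtimes H$, where $H\cong L/M$ acts faithfully and irreducibly on $M$.
Let $\mf_q=\End_H(M)$ and $n=\dim_{\mf_q}M$. The subgroups containing $H$ correspond
to the submodules of $M^m$, that is, to the subspaces of $\mf_q^m$. Hence
$|\mu(H,\Gamma)|=q^{\binom m2}$, and it suffices to show $m\geq k$.

Evaluation at generators $h_1,\ldots,h_k$ of $H$ embeds the space of cocycles
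$Z^1(H,M)$ into $M^k$. By (c) its codimension is at least $kn-(2n-1)\geq k-1$. If
$m\leq k-1$, choose $m$ vectors of $M^k$ that are linearly independent modulo this
subspace. Their $i$th components give a lift of $h_i$ to $\Gamma$. These $k$ lifts
generate a proper subgroup $U$ with $UM^m=\Gamma$, so $U\cap M^m$ is a proper
submodule. It is annihilated by a non-trivial $\mf_q$--linear combination of the
projections $M^m\to M$. The induced map $\Gamma\to M\rtimes H$ sends $U$ onto a
complement of $M$. Thus the same combination of our vectors is a cocycle, a
contradiction.

{\it Case II. $M=S^n$ with $S$ non-abelian simple.}

The group $C$ acts faithfully on $M$. Its image in $\mathrm{Out}(S)\wr S_n$
centralizes $L/M$, which is transitive on the $n$ factors. Also
$|\mathrm{Out}(S)|\leq|S|$, as $S$ has two generators. Hence
$|C|\leq n|\mathrm{Out}(S)||M|\leq|M|^2$, and (b) gives
$m>\frac12\,60^{k-2}\geq\binom k2+2$.

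Let $H$ be the diagonal copy of $L$. A subgroup $U\geq H$ is determined by
$U\cap M^m$. The latter projects onto each of the $nm$ simple factors of $M^m$, so it
is a direct product of diagonal subgroups. As it contains the diagonal copy of $M$,
each of these links copies of one and the same factor of $M$, by the identity map.
So $U$ defines a partition of $\{1,\ldots,m\}$ for each factor of $M$. These
partitions coincide, since $H$ permutes the factors transitively. Conversely, every
partition defines a subgroup containing $H$. The interval between $H$ and $\Gamma$
is therefore dual to the partition lattice, and
$|\mu(H,\Gamma)|=(m-1)!\geq2^{m-2}\geq2^{\binom k2}$.
\end{proof}

\begin{theorem}\label{thm:finite}
If $G$ is finite and $\alpha(G)>k\geq1$, then $|G|\geq2^{\binom k2}$. Consequently,
$\alpha(G)<\sqrt{2\log_2|G|}+2$.
\end{theorem}

\begin{proof}
The first claim is trivial for $k\leq2$. For $k\geq3$ take $k$--conjugate
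homomorphisms that are not conjugate, and replace $\Gamma$ by its finite image in
$G\times G$. Then pass to a minimal subgroup on which they are not conjugate. This
subgroup needs more than $k$ generators, so Lemmas~\ref{lemma:moebius}
and~\ref{lemma:crown} apply. The second claim follows by taking $k=\alpha(G)-1$.
\end{proof}

\begin{corollary}\label{cor:inner}
Let $n_k$ be the least order of a finite group having an outer automorphism which
agrees with an inner one on every set of $k$ elements. Then
\[\binom k2\leq\log_2n_k\leq\binom k2+4k+2.\]
\end{corollary}

\begin{proof}
Such an automorphism is $k$--conjugate, but not conjugate, to the identity map. So
the lower bound follows from Theorem~\ref{thm:finite}.

For the upper bound put $t=k+1$ and $A=Z=\mf_2^t$. Let the additive group
$M_t(\mf_2)$ act on $Z\times A$ by $x\cdot(z,a)=(z+xa,a)$. The subgroup
$G=(Z\times A)\rtimes T$ of the semidirect product is normal, and has order
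$2^{\binom k2+4k+2}$. Conjugation by $E_{11}$ is an outer automorphism of $G$, as its
action on $Z\times A$ shows. By (\ref{eq:triangular}), on any $k$ elements of $G$ it
agrees with conjugation by an element of $T$.
\end{proof}

{\bf Remark.} The groups just constructed have
$\alpha(G)>\sqrt{2\log_2|G|}-\frac52$.


\section{Pseudocharacters}\label{sec:pseudo}

Let $\mathbf{G}$ be a connected complex reductive group with maximal compact
subgroup $G$, and let $\Gamma$ be an arbitrary group again. A homomorphism
$\rho:\Gamma\to\mathbf{G}$ is {\it completely reducible} if the Zariski closure of its
image is reductive. Its {\it pseudocharacter in $k$ variables} is the family of
functions
\[(\gamma_1,\ldots,\gamma_k)\mapsto f(\rho(\gamma_1),\ldots,\rho(\gamma_k)),\]
where $f$ runs over the algebra $\mc[\mathbf{G}^k]^{\mathbf{G}}$ of invariants of
simultaneous conjugation.

\begin{theorem}\label{thm:pseudo}
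Completely reducible homomorphisms into $\mathbf{G}$ are determined up to conjugacy
by their pseudocharacters in $k$ variables if and only if $k\geq\alpha(G)$.
\end{theorem}

\begin{proof}
The restrictions of the regular functions on $\mathbf{G}^m$ are dense among the
continuous functions on $G^m$. Averaging over the Zariski dense subgroup $G$, we see
that $\mc[\mathbf{G}^m]^{\mathbf{G}}$ separates the $G$--orbits in $G^m$ for every $m$.

Let $k\geq\alpha(G)$, and let $\rho,\rho'$ be completely reducible with the same
pseudocharacter in $k$ variables. Denote by $\mathbf{H}$ the Zariski closure of the
image of $\Gamma$ in $\mathbf{G}\times\mathbf{G}$. Its unipotent radical has trivial
image in both factors, so $\mathbf{H}$ is reductive, and a maximal compact subgroup
$H$ is Zariski dense in it. By density, the two projections
$\mathbf{H}\to\mathbf{G}$ have the same pseudocharacter in $k$ variables. After
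conjugating each of them we may assume that both map $H$ into $G$. Their restrictions
to $H$ are then $k$--conjugate by the first paragraph, hence conjugate. So the
projections are conjugate on $\mathbf{H}$, and $\rho$ is conjugate to $\rho'$.

If $k<\alpha(G)$, take homomorphisms into $G$ that are $k$--conjugate but not
conjugate. They are completely reducible, and have the same pseudocharacter in $k$
variables. By compactness they fail to be conjugate in $G$ on some finite set. So an
invariant distinguishes them, and they are not conjugate in $\mathbf{G}$.
\end{proof}

{\bf Remark.} The statement does not involve the topology of $\mc$, so it holds over
the isomorphic field $\overline{\mathbb{Q}}_{\ell}$ as well.


\section{Concluding remarks}\label{sec:conclude}

That the pseudocharacters in all numbers of variables together determine a
completely reducible homomorphism rests on the work of Richardson \cite{r}; see
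\cite{lf} and \cite{bhkt}. The literature on reducing the number of variables that we
know of concerns the case of one variable \cite{la}, \cite{y}, or explicit
pseudocharacters of the classical groups \cite{w}. In particular, Weidner \cite{w}
shows that $\SO(2n)$ is unacceptable for $n\geq3$, and describes its pseudocharacters
with the help of a polarized Pfaffian in $n$ variables. By Section~\ref{sec:linear},
the number of variables needed in this case lies between
$\lfloor\log_2(n+1)\rfloor$ and $2\log_2n+4$.

A general upper bound for $\alpha(G)$ is provided by the Helly dimension, whose
finiteness in characteristic zero was proved by Domokos and Szab\'o \cite{ds}. That
bound uses only subsets of a prescribed generating set of $\Gamma$, and any bound of
this kind is at least linear in the rank. For instance, take quarter turns in $n$
mutually orthogonal planes. Any $n-1$ of them commute with a reflection, but no
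orthogonal matrix of determinant $-1$ commutes with all $n$. The smaller bounds of the
present paper depend on the freedom to multiply the generators.

Outer automorphisms that are inner on all small subsets were constructed by
B.~H.~Neumann \cite{n} and Szechtman \cite{sz}. A question on linear spaces of
endomorphisms raised in \cite{sz} was answered by Quinlan \cite{q}. Her result is in
essence the case of Proposition~\ref{prop:abelian} in which $A$ and $Z$ are vector
spaces and $\mathcal{F}$ is empty. The duality used in our proof and the linear
algebra behind the upper bound of Corollary~\ref{cor:inner} belong to this circle of
ideas; the new part of that corollary is the lower bound for arbitrary finite groups.
Lemma~\ref{lemma:halving} is an elementary relative of the theorem of Alon and
Roichman \cite{ar}. Lemma~\ref{lemma:moebius} is M\"uller's counting argument from
graph reconstruction \cite{m}, with the Boolean lattice replaced by a subgroup lattice.

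We have not determined the exact maximum of $\alpha(G)$ for a given rank. Also,
Lemma~\ref{lemma:halving} uses unitarity, so our proofs do not cover reductive groups
in positive characteristic.

\end{document}
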